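\documentclass[11pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{geometry}
\usepackage{enumitem}
\usepackage[colorlinks=true,allcolors=blue]{hyperref}

\newcommand{\PP}{\mathbb{P}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\kk}{\mathbf{k}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\Pnone}{\cP_{\mathrm{none}}}
\newcommand{\Pline}{\cP_{\mathrm{line}}}
\newcommand{\Pconic}{\cP_{\mathrm{conic}}}
\DeclareMathOperator{\Pic}{Pic}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{mythm}{Theorem}
\renewcommand*{\themythm}{\Alph{mythm}}
\setlist[enumerate]{label=\upshape(\roman*)}

\title[Weak Fano blowups of a quadric: a short proof]{A short proof of the classification of weak Fano blowups of a hyperquadric in \texorpdfstring{$\PP^4$}{P4} along a curve}
\author{Claude}
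\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Schnattinger determined the smooth irreducible curves on a smooth hyperquadric of $\PP^4$ whose blowup is a weak Fano threefold. We give a short proof of this theorem and of its refined form. Two inequalities, coming from a discriminant on a sextic K3-surface and from Clifford's theorem, show for all degrees and genera at once that only lines and conics can obstruct nefness. The proof does not pass through the base-point-freeness of the anticanonical system. It also shows that no hypothesis on conics is needed for elliptic curves of degree $8$.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

A weak Fano variety is a smooth projective variety with nef and big anticanonical divisor. The ground field $\kk$ is algebraically closed of characteristic $0$. Our purpose is to give a short proof of the following result of Schnattinger \cite{Sch25}.

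\begin{mythm}\label{thm:A}
Let $Y\subseteq\PP^4$ be a smooth hyperquadric, $C\subseteq Y$ a smooth irreducible curve of genus $g$ and degree $d$, and $X$ the blowup of $Y$ along $C$. The threefold $X$ is weak Fano exactly when the following three conditions hold:
\begin{enumerate}
\item some smooth hypercubic section of $Y$ contains $C$;
\item there is neither a $4$-secant line nor a $7$-secant conic to $C$;
\item $(g,d)$ is $(4,6)$ or $(13,12)$, or else
\[
d<18,\qquad 3d-26<g\le\frac{d^2-1}{12},\qquad (g,d)\notin\{(4,7),(10,11)\}.
\]
\end{enumerate}
\end{mythm}

The $36$ pairs $(g,d)$ allowed by (iii) form a set $\cP$, which is divided in \cite{Sch25} into three parts:
\begin{align*}
\Pnone=\{&(0,1),(0,2),(0,3),(0,4),(0,5),(1,4),(1,5),(1,6),(2,5),(2,6),(2,7),\\
&(3,7),(4,6),(4,8),(5,8),(6,9),(8,10),(9,11),(13,12),(14,13)\},\\
\Pline=\{&(0,6),(0,7),(1,7),(2,8),(3,8),(4,9),(5,9),(6,10),(7,10),(8,11),(11,12)\},\\
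\Pconic=\{&(0,8),(1,8),(2,9),(3,9),(5,10)\}.
\end{align*}
The same proof gives the refined statement \cite[Theorem B]{Sch25}, with a small improvement in the last sentence.

\begin{mythm}\label{thm:B}
With $Y$, $C$ and $X$ as in Theorem~\ref{thm:A}, the threefold $X$ is weak Fano exactly when $C$ lies on a smooth hypercubic section of $Y$ and we are in one of these cases:
\begin{enumerate}
\item $(g,d)\in\Pnone$;
\item $(g,d)\in\Pline$ and there is no $4$-secant line to $C$;
\item $(g,d)\in\Pconic$ and there is neither a $4$-secant line nor a $7$-secant conic to $C$.
\end{enumerate}
For $(g,d)=(1,8)$, the condition on conics may be omitted.
\end{mythm}

In dimension $2$, the model for these statements is classical: blowing up at most eight distinct points of $\PP^2$ gives a weak del Pezzo surface unless four of them lie on a line or seven on a conic. In dimension $3$, weak Fano threefolds of Picard rank two have been studied through their extremal contractions, for instance in \cite{JPR05,JPR11,CM13,ACM17}. Criteria in terms of the blown-up curve were found by Blanc and Lamy for $\PP^3$ \cite{BL12} and for cubic threefolds \cite{BL15}, and then by Schnattinger for the quadric. More recently, Artebani, Garbagnati and Paiva \cite{AGP26} have studied weak Fano blowups along curves on anticanonical K3-surfaces, with a detailed analysis of sextic surfaces of Picard rank two. For Theorems~\ref{thm:A} and~\ref{thm:B}, the surface must be allowed to have any Picard rank.

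Like \cite{BL12} and \cite{Sch25}, we work on a K3-surface $S$ containing $C$. Beyond textbook material, we use two general theorems which those papers also use; they are stated in \S\ref{ss:anticanonical}. No result of \cite{Sch25} is assumed. The proof is simpler than the original in three places.

The main change concerns the sufficiency of the conditions. In \cite[\S3.4]{Sch25}, a quadratic polynomial in the degree $n$ of an obstructing curve is examined for each of the $36$ pairs, and twelve surviving configurations are then excluded one by one. We show instead that this polynomial cannot vanish when $n\ge2$, which gives $d+n\le12$ and $n\le3$. Clifford's theorem, applied to the hyperplanes through the obstructing curve, gives $d\ge2n+4$. Hence $n\le2$. The same two inequalities produce the lists of Theorem~\ref{thm:B}, with no further case to exclude.

Secondly, the necessity of (i) is deduced in \cite[\S3.2]{Sch25} from the base-point-freeness of $|-K_X|$, which takes a long case analysis. As in \cite[Proposition 2.8]{BL12}, we only ask how a possible base curve sits with respect to the exceptional divisor. One inequality shows that it is not contained in this divisor, and a dimension count concludes.

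Thirdly, the genus bound is proved in \cite[\S3.3]{Sch25} by reducing a class modulo the hyperplane class, an idea going back to Mori \cite{Mor84}, and then going through the reducible and non-reduced curves of degree at most $3$. We keep the reduction, and replace the enumeration by the fact that a K3-surface is not uniruled.

Section~\ref{s:curves} contains two lemmas on curves of low degree. In Section~\ref{s:cubic}, we fix notation in \S\ref{ss:anticanonical} and prove that the conditions are necessary in \S\ref{ss:smooth} and \S\ref{ss:genus}. Both theorems are proved in \S\ref{ss:sufficient}. As a complement, \S\ref{ss:existence} recovers the fact that every pair of $\cP$ occurs.

\section{Curves of low degree on a smooth hyperquadric}\label{s:curves}

From now on, $Y$, $C$, $g$, $d$ and $X$ are as in Theorem~\ref{thm:A}. The first lemma is classical; compare \cite[\S2.2]{Sch25}.

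\begin{lem}\label{lem:rational}
Every integral curve of degree at most $3$ on $Y$ is rational.
\end{lem}

\begin{proof}
Such a curve is a line, a conic, a twisted cubic or a plane cubic. In the last case its plane would lie in $Y$, by B\'ezout's theorem. But $Y$ contains no plane, as a non-degenerate quadratic form in five variables has no totally isotropic subspace of dimension $3$.
\end{proof}

The second lemma limits how often a curve of low degree can meet $C$.

\begin{lem}\label{lem:clifford}
Suppose that $C$ lies in no hyperplane. Let $\Gamma\subseteq Y$ be a smooth rational curve of degree $n\le3$, and let $m$ be the length of the scheme $C\cap\Gamma$. Then
\[
d-m\ge 3-n+\min\{g,3-n\}.
\]
\end{lem}

\begin{proof}
Put $r=3-n$. Since $h^0(\Gamma,\cO_\Gamma(1))=n+1$, at least $r+1$ independent linear forms vanish on $\Gamma$. They remain independent on $C$. Viewing $Z=C\cap\Gamma$ as a divisor on $C$, we find that the line bundle $A=\cO_C(1)(-Z)$, of degree $d-m$, has $h^0(A)\ge r+1$. If $A$ is non-special, then $\deg A\ge r+g$ by Riemann--Roch. If $A$ is special, then $\deg A\ge2r$ by Clifford's theorem \cite[Theorem IV.5.4]{Har77}.
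\end{proof}

\section{Curves on a smooth hypercubic section}\label{s:cubic}

A smooth hypercubic section $S$ of $Y$ is a K3-surface whose hyperplane class $H$ satisfies $H^2=6$. Equalities of divisors are understood in the Picard group. We use the following standard facts; see \cite{Huy16}. The surface $S$ is not uniruled, and its intersection form is even. An integral curve $\Gamma\subseteq S$ has $\Gamma^2=2p_a(\Gamma)-2$; so if $\Gamma^2<0$, then $\Gamma$ is smooth and rational and $\Gamma^2=-2$. Finally, Riemann--Roch and Serre duality give
\begin{equation}\label{eq:RR}
h^0(S,M)\ge\tfrac12M^2+2\qquad\text{for all $M\in\Pic(S)\setminus\{0\}$ with $H\cdot M\ge0$.}
\end{equation}

\subsection{The anticanonical linear system}\label{ss:anticanonical}

Here are the two general theorems that we need. They carry over from $\mathbb{C}$ to $\kk$ by the Lefschetz principle.

\begin{thm}[{Shokurov, Reid, Shin; see \cite[Theorems 0.4 and 0.5]{Shi89}}]\label{thm:elephant}
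The anticanonical system of a smooth weak Fano threefold is non-empty, and its general member is a smooth K3-surface.
\end{thm}

\begin{thm}[{Saint-Donat \cite{SD74}; see also \cite[Lemma 2.1]{Shi89}}]\label{thm:SD}
Let $D$ be a nef and big divisor on a smooth K3-surface. If $|D|$ has a base point, then $D=bF+R$, where $b\ge2$, $|F|$ is a base-point-free pencil of elliptic curves, and $R$ is a smooth rational curve with $F\cdot R=1$. The base locus of $|D|$ is then $R$.
\end{thm}

Let $\pi\colon X\to Y$ be the blowup and $E$ its exceptional divisor. We also write $H$ for the pullback of the hyperplane class to $X$, and we set
\[
v=g-3d+26.
\]
The usual formulas for a blowup read $-K_X=3H-E$, $H^3=2$, $H^2\cdot E=0$, $H\cdot E^2=-d$ and $E^3=2-2g-3d$. Moreover, $E\cdot f=-1$ for each fiber $f$ of $E\to C$. Therefore
\begin{equation}\label{eq:numbers}
(-K_X)^3=2v,\qquad H\cdot(-K_X)^2=18-d,\qquad -K_X\cdot f=1.
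\end{equation}
A nef divisor on $X$ is big if and only if its cube is positive. Thus $X$ is weak Fano if and only if $-K_X$ is nef and $v\ge1$.

Let $\Gamma\ne C$ be an integral curve of degree $n$ on $Y$, with strict transform $\widetilde\Gamma$. It is called an \emph{$m$-secant} of $C$ if $E\cdot\widetilde\Gamma\ge m$. Since
\begin{equation}\label{eq:secant}
-K_X\cdot\widetilde\Gamma=3n-E\cdot\widetilde\Gamma,
\end{equation}
a $(3n+1)$-secant of degree $n$ prevents $-K_X$ from being nef.

The following reduction to a surface is well known; compare \cite[Proposition 2.3]{AGP26}.

\begin{lem}\label{lem:restriction}
Let $S$ be a smooth hypercubic section of $Y$ containing $C$, and put $D=3H-C\in\Pic(S)$. Then $D^2=2v$ and $H\cdot D=18-d$, and $-K_X$ is nef if and only if $D$ is nef. Moreover, $E\cdot\widetilde\Gamma=C\cdot\Gamma$ for each integral curve $\Gamma\ne C$ on $S$.
\end{lem}

\begin{proof}
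The strict transform $T$ of $S$ belongs to $|-K_X|$. As $C$ is a Cartier divisor on $S$, the map $\pi$ identifies $T$ with $S$, and $E|_T$ with $C$. Hence it identifies $-K_X|_T$ with $D$, which gives the intersection numbers. The claim on nefness follows, because a curve not contained in $T$ meets $T$ non-negatively.
\end{proof}

\subsection{Weak Fano implies the existence of a smooth hypercubic section}\label{ss:smooth}

\begin{prop}\label{prop:smooth}
If $X$ is weak Fano, then $C$ lies on a smooth hypercubic section of $Y$.
\end{prop}

\begin{proof}
We first show that $|-K_X|$ has only finitely many base points on $E$. By Theorem~\ref{thm:elephant}, there is a smooth K3-surface $T\in|-K_X|$. Put $D=-K_X|_T$; it is nef and $D^2=2v>0$. Since $X$ is rational, $H^1(X,\cO_X)=0$, so every section of $D$ lifts to a section of $-K_X$. Hence $|-K_X|$ and $|D|$ have the same base locus.

Suppose that this locus is non-empty. By Theorem~\ref{thm:SD}, it is a rational curve $R$, and $D=bF+R$. From $2v=D^2=2b-2$ we get $b=v+1$. A general member of $|F|$ is an elliptic curve not contained in $E$, so it is birational to its image in $Y$, and $H\cdot F\ge4$ by Lemma~\ref{lem:rational}. As $H$ is nef, \eqref{eq:numbers} gives
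\[
28+v-g=3(18-d)=3H\cdot D\ge12(v+1),
\]
that is, $11v+g\le16$. Thus $v=1$. It follows that $-K_X\cdot R=b-2=0$, so $R$ is not a fiber of $E\to C$. It also follows that $g=3d-25\ne0$, so the fibers are the only rational curves on $E$. Hence $R\not\subseteq E$, which proves the claim.

For $p\in C$, let $\Lambda_p\subseteq|-K_X|$ be the linear subspace of members containing the fiber $f_p=\pi^{-1}(p)$. Its codimension is the rank of the restriction map
\[
H^0(X,-K_X)\longrightarrow H^0(f_p,\cO_{\PP^1}(1)).
\]
By the claim, this rank is at least $1$ for every $p$, and it is $2$ for all but finitely many $p$. So the union of the $\Lambda_p$ has dimension less than $\dim|-K_X|$, and we may choose the smooth member $T$ so that it contains no fiber.

As $T\cdot f_p=1$, each non-empty scheme-theoretic fiber of the proper morphism $\pi|_T\colon T\to Y$ is now a single reduced point. So $\pi|_T$ is a closed embedding. Its image is a smooth member of $|\cO_Y(3)|$, and it contains $C$ because $T$ meets every $f_p$.
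\end{proof}

\subsection{The genus bound on a smooth hypercubic section}\label{ss:genus}

Let $S$ be a smooth hypercubic section of $Y$. For $M\in\Pic(S)$, consider the discriminant
\[
\delta(M)=(H\cdot M)^2-6M^2.
\]
It does not change when $M$ is replaced by $-M$ or by $M+H$.

\begin{prop}\label{prop:delta}
If $M\in\Pic(S)\setminus\Z H$, then $\delta(M)\ge13$. In case of equality, $M=jH\pm L$ for an integer $j$ and a line $L\subseteq S$.
\end{prop}

\begin{proof}
After changing the sign of $M$ and adding a multiple of $H$, we have $0\le H\cdot M\le3$ and $M\ne0$. Suppose that $\delta(M)\le13$. Then $M^2\ge-2$, so $M$ is effective by \eqref{eq:RR}, and therefore $H\cdot M\ge1$. If $M^2\ge0$, then $h^0(S,M)\ge2$ and the members of $|M|$ cover $S$. Their components are rational curves of degree at most $3$ by Lemma~\ref{lem:rational}, so $S$ would be uniruled. Hence $M^2=-2$ and $\delta(M)=(H\cdot M)^2+12$. This forces $H\cdot M=1$, so $\delta(M)=13$ and $M$ is the class of a line.
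\end{proof}

\begin{cor}\label{cor:necessary}
If $X$ is weak Fano, then conditions \textup{(i)--(iii)} of Theorem~\ref{thm:A} hold.
\end{cor}

\begin{proof}
Condition (i) is Proposition~\ref{prop:smooth}, and (ii) follows from \eqref{eq:secant}. Take $S$ and $D$ as in Lemma~\ref{lem:restriction}. Since $D$ is nef and big, we have $g>3d-26$ and $18-d=H\cdot D>0$.

If $C=jH$, then $(g,d)=(3j^2+1,6j)$ with $j\in\{1,2\}$, which gives $(4,6)$ and $(13,12)$. Otherwise Proposition~\ref{prop:delta} gives $\delta(C)=d^2-12g+12\ge13$, that is, $g\le(d^2-1)/12$. For the pairs $(4,7)$ and $(10,11)$ equality holds, so that $C=H+L$ and $C=2H-L$ respectively, with $L$ a line. Thus $C$, respectively $D$, equals $H+L$. But $(H+L)\cdot L=-1$, whereas $C$ is an integral curve different from $L$, and $D$ is nef.
\end{proof}

\subsection{Curves yielding a weak Fano threefold}\label{ss:sufficient}

The converse rests on the next proposition. Inequality \eqref{eq:first}, without the strictness, is the one tabulated in \cite[\S3.4]{Sch25}.

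\begin{prop}\label{prop:main}
Let $S$ and $D$ be as in Lemma~\ref{lem:restriction}, and suppose that $(g,d)$ satisfies condition \textup{(iii)} of Theorem~\ref{thm:A}. Let $\Gamma\subseteq S$ be an integral curve of degree $n$ with $D\cdot\Gamma<0$. Then $\Gamma$ is a $4$-secant line or a $7$-secant conic to $C$. Moreover,
\begin{align}
12g+36n+1&\le(d+n)^2,\label{eq:first}\\
d+n&\le13,\label{eq:degree}\\
2n+4+\min\{g,3-n\}&\le d,\label{eq:second}
\end{align}
and \eqref{eq:first} and \eqref{eq:degree} are strict unless $n=1$.
\end{prop}

\begin{proof}
Condition (iii) implies $v\ge1$ and $d<18$, so $D$ is effective by \eqref{eq:RR}. As $D\cdot\Gamma<0$, the curve $\Gamma$ is a component of every member of $|D|$, and $\Gamma^2<0$. So $\Gamma$ is smooth and rational, with $\Gamma^2=-2$. We have $C\cdot\Gamma=3n-D\cdot\Gamma\ge3n+1$. In particular $\Gamma\ne C$, and $\Gamma$ is a $(3n+1)$-secant of $C$. The class $M=D-\Gamma$ is effective and satisfies
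\[
M^2=2v-2D\cdot\Gamma-2\ge2v>0,\qquad M\cdot\Gamma\le1,\qquad H\cdot M=18-d-n>0.
\]

\smallskip\noindent
\emph{Step 1: the discriminant of $M$.} If $M=jH$, then $j\ge1$ and $jn=M\cdot\Gamma\le1$, so $j=n=1$. Then $C=2H-\Gamma$ has $(g,d)=(10,11)$, which (iii) excludes. So $\delta(M)\ge13$ by Proposition~\ref{prop:delta}.

Suppose that $\delta(M)=13$ and $n\ge2$. Then $M=jH\pm L$ for a line $L\ne\Gamma$, and $j\ge1$ because $H\cdot M$ and $M^2$ are positive. Since $L\cdot\Gamma\ge0$, the inequality $jn\pm L\cdot\Gamma=M\cdot\Gamma\le1$ forces $M=jH-L$ and $L\cdot\Gamma\ge1$. Hence
\[
C=(3-j)H+L-\Gamma\qquad\text{and}\qquad C\cdot L=1-j-L\cdot\Gamma<0.
\]
So $C=L$ and $\Gamma=(3-j)H$, which contradicts $\Gamma^2=-2$.

Since $M^2\ge2v$, we have proved that
\begin{equation}\label{eq:key}
(18-d-n)^2-12v\ge\delta(M)\ge13,
\end{equation}
where the last inequality is strict if $n\ge2$. Expanding the left side gives \eqref{eq:first}, and using $v\ge1$ gives \eqref{eq:degree}; both are strict if $n\ge2$. In that case $36n<(d+n)^2\le144$. Thus $n\le3$.

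\smallskip\noindent
\emph{Step 2: the hyperplanes through $\Gamma$.} As $1\le n\le3$, we have $(d+n)^2>36n\ge(5+n)^2$, so $d\ge6$. If $C$ were in a hyperplane, then $H-C$ would be effective of degree $6-d\le0$. This would give $C=H$, and $D=2H$ would be nef. So Lemma~\ref{lem:clifford} applies, with $m=C\cdot\Gamma\ge3n+1$, and gives \eqref{eq:second}.

For $n=3$, Step 1 gives $d\le9$ and Step 2 gives $d\ge10$. Therefore $n\le2$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:A}]
The conditions are necessary by Corollary~\ref{cor:necessary}. If they hold, then $D$ is nef by Proposition~\ref{prop:main}, so $-K_X$ is nef by Lemma~\ref{lem:restriction}. As $v\ge1$, the threefold $X$ is weak Fano.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:B}]
It remains to list the solutions of the inequalities. The bounds in condition (iii) of Theorem~\ref{thm:A} say that $d<18$, $v\ge1$ and $(18-d)^2\ge12v+13$, so they imply $d\le13$. The array below gives the lower and upper bounds on $g$ from (iii), followed by the upper bounds that Proposition~\ref{prop:main} imposes for $n=1$ and $n=2$. A dash means that no $g$ is possible. The three starred entries come from \eqref{eq:second}, and the other numbers in the last two rows from \eqref{eq:first}.
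\[
\begin{array}{l|ccccccccccc}
d&\le3&4&5&6&7&8&9&10&11&12&13\\ \hline
\text{lower bound}&0&0&0&0&0&0&2&5&8&11&14\\
\text{upper bound}&0&1&2&2&4&5&6&8&10&11&14\\ \hline
\text{upper bound if }n=1&-&-&-&0^*&1^*&3&5&7&8&11&-\\
\text{upper bound if }n=2&-&-&-&-&-&0^*&3&5&-&-&-
\end{array}
\]
After removing $(4,7)$ and $(10,11)$ and adding $(4,6)$ and $(13,12)$, the first two rows give $\cP$. So the conditions of Theorem~\ref{thm:B} are necessary, by Theorem~\ref{thm:A}.

Conversely, suppose that $C$ lies on a smooth hypercubic section and that $(g,d)\in\cP$, but that $X$ is not weak Fano. Then $D$ is not nef, and Proposition~\ref{prop:main} applies to some curve $\Gamma$. If $\Gamma$ is a $4$-secant line, the row $n=1$ gives $(g,d)\in\Pline\cup\Pconic$. If $\Gamma$ is a $7$-secant conic, the row $n=2$ gives $(g,d)\in\Pconic\setminus\{(1,8)\}$. In both cases, the hypothesis of Theorem~\ref{thm:B} for that pair fails.
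\end{proof}

\subsection{Existence of the curves}\label{ss:existence}

This subsection is not needed for Theorems~\ref{thm:A} and~\ref{thm:B}. As in \cite[\S3.5]{Sch25}, it relies on a theorem of Knutsen \cite[Theorems 1.1 and 6.1]{Knu02}: if $d\ge1$, $0\le g<d^2/12$ and $(g,d)\ne(4,7)$, then there is a smooth complete intersection $S$ of a quadric and a cubic in $\PP^4_{\mathbb{C}}$ which contains a smooth irreducible curve $C$ of genus $g$ and degree $d$ and has $\Pic(S)=\Z H\oplus\Z C$.

\begin{cor}[{\cite[\S3.5]{Sch25}}]
Each pair in $\cP$ is the genus and degree of a smooth irreducible curve on a smooth hyperquadric of $\PP^4$ whose blowup is weak Fano.
\end{cor}

\begin{proof}
It suffices to work over $\mathbb{C}$. Indeed, a multiple of the anticanonical divisor of a weak Fano variety is base-point-free, and this is an open condition, so an example specializes to one over $\overline{\mathbb{Q}}\subseteq\kk$.

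For $(4,6)$ and $(13,12)$, take a smooth member of $|H|$ or $|2H|$ on a smooth hypercubic section. For the other pairs, take Knutsen's $S$ and $C$. Then $\delta(aH+bC)=b^2\delta(C)$, so the least non-zero value of $\delta$ on $\Pic(S)$ is $\delta(C)=d^2-12g+12\ge13$. If the quadric through $S$ were singular, it would contain a plane. This plane would cut out on $S$ a plane cubic, whose class has degree $3$ and square $0$, hence $\delta=9$. So the quadric is smooth.

If the blowup were not weak Fano, Proposition~\ref{prop:main} would give a curve $\Gamma$ with $\delta(\Gamma)=n^2+12\le16$, so that $\delta(C)\le16$. But \eqref{eq:key} and \eqref{eq:degree} yield
\[
\delta(C)=(18-d)^2-12v\ge13+(18-d)^2-(18-d-n)^2\ge24.\qedhere
\]
\end{proof}

\end{document}
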